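\documentclass[a4paper,12pt]{article}
\usepackage[total={6.5in,9in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\xhdr}[1]{\vspace{0.05in}\noindent\textbf{#1.}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\fan}{\operatorname{fan}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Sunk Cost Bias on Arbitrary Graphs:\\ The Largest Fan Determines the Loss Asymptotically}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how the topology of a stochastic planning task limits the loss of a sophisticated agent with sunk cost bias $\lambda$. Kleinberg, Oren, Raghavan and Sklar gave topology-specific bounds for fan graphs and for graphs with three nodes. We give asymptotically tight bounds for every directed acyclic graph, in terms of the size $n$ of the largest fan that it contains.

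For fixed $\lambda$ and large $n$, the worst-case loss on the graph is a fraction $\gamma-(\kappa+o(1))/n$ of the reward, for explicit constants $\gamma$ and $\kappa$ that depend on $\lambda$. For fixed $n\ge2$ and large $\lambda$, the fraction is $1-(1+o(1))\,n\lambda^{-1+1/n}$. The error terms do not depend on the graph or on its number of nodes. The largest fan determines the loss exactly when $n\le2$. We show that in general it does not: for every $\lambda>0$ and $d$, some graph is worse than a fan with $d$ more nodes than any fan it contains.
\end{abstract}

\section{Introduction}

Suppose that you are restoring an old car, and you know that every bill you pay will make it harder to give up. One garage offers a fixed sequence of repairs, each of which may need some extra work. Another will try one repair after another until the engine starts. Before you see any prices, can you tell in which garage your bias could hurt you more? The two offers have different shapes, and the question is how much the shape of a task says about the damage done by the sunk cost effect \cite{AB,Thaler}.

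For present bias, questions of this kind lead to fans. Kleinberg and Oren \cite{KO} showed that a task graph with an exponential cost ratio has a large fan as a minor. Tang et al.\ \cite{Tang} found the largest cost ratio of a graph that excludes a given fan minor, and it is attained by the next smaller fan. Sunk cost bias was added to this deterministic framework in \cite{KOR}. We work in the stochastic model of Kleinberg, Oren, Raghavan and Sklar \cite{KORS}, for which we know of no earlier result of this kind.

\xhdr{Loss and Topology}
An agent moves through a directed acyclic graph from $s$ towards a target $t$ that holds a reward $R$. At each node it either stops, or pays the node's cost and moves to a random neighbor. Having spent $K$, it perceives stopping as costing $\lambda K$. A sophisticated agent correctly predicts its own later decisions. Let $\pi_s$ be its expected payoff and let $\pi_o$ be that of an optimal agent. The \emph{loss} of a graph $G$ is
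\[
L(G,\lambda)=\sup\frac{\pi_o-\pi_s}{R},
\]
where the supremum is over all costs and transition probabilities on $G$.

The \emph{$n$-fan} is a path $s=v_1,\dots,v_n$ with an edge from each $v_i$ to $t$. It is proved in \cite{KORS} that its loss is at most $\lambda(1-1/n)^n$. That paper also solves the case of three nodes. For other topologies it gives the bound $\lambda/(1+\lambda)$, and it asks whether fans are the worst case. We ask this question separately for each graph: is the loss of $G$ that of the largest fan inside $G$?

To make this precise, call a path from $s$ a \emph{spine} if its last node has an outgoing edge. A node $u$ of a spine, other than the last, is an \emph{exit} if some path from $u$ to $t$ meets the spine only in $u$. The \emph{fan size} $\fan(G)$ is one more than the largest number of exits on a spine. The $n$-fan, which describes the second garage, has fan size $n$. The first garage is a chain of triangles, with edges $y_i\to y_{i+1}$ and $y_i\to z_i\to y_{i+1}$. Its fan size is $2$, however long it is.

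\xhdr{Results}
Our benchmark is the exact loss of the $n$-fan, which a short calculation shows to be
\[
F_n(\lambda)=\lambda\left(\frac{(1+\lambda)^{1-1/n}-1}{\lambda}\right)^{n}.
\]
For $n\ge2$ this is strictly less than $\lambda(1-1/n)^n$. Every graph of fan size $n$ has loss at least $F_n$, with equality when $n\le2$ (Section~\ref{sec:model}). For example, at $\lambda=1$ a chain of triangles has loss $3-2\sqrt2\approx0.172$, whereas the general bound of \cite{KORS} is $1/2$.

Our main results are matching upper bounds for all graphs of fan size $n$. For fixed $\lambda>0$ and $n\to\infty$, Theorem~\ref{thm:large} gives
\[
L(G,\lambda)=\gamma-\frac{\kappa+o(1)}{n},\qquad
\gamma=\frac{\lambda}{(1+\lambda)^{1+1/\lambda}},\qquad
\kappa=\gamma\cdot\frac{(1+\lambda)\ln^2(1+\lambda)}{2\lambda^2}.
\]
Equivalently, no graph of fan size $n$ is worse than a fan of size $n+o(n)$. For fixed $n\ge2$ and $\lambda\to\infty$, Theorem~\ref{thm:strong} gives
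\[
1-L(G,\lambda)=(1+o(1))\,n\,\lambda^{-1+1/n}.
\]
In particular, the fan size of any graph can be read off from its loss function. Both estimates are uniform in $G$. The difficulty is that a graph of small fan size may branch arbitrarily often, and its branches may merge again while carrying different sunk costs.

One might expect that $L(G,\lambda)=F_{\fan(G)}(\lambda)$ always holds. Theorem~\ref{thm:counter} disproves this for every $\lambda>0$, and shows that $n+o(n)$ above cannot be replaced by $n+O(1)$.

\section{Model and Fan Graphs}\label{sec:model}

Graphs are finite and acyclic, $t$ is a sink, and $s$ is not. An instance gives each non-sink $u$ a cost $c(u)\ge0$ and a distribution $p(u,\cdot)$ on its out-neighbors, in which zero probabilities are allowed. We take $R=1$ and $\lambda>0$, and write
\[
x(K)=1+\lambda K .
\]
The \emph{shortfall} of an agent at a node is one minus its expected future payoff. As in \cite{KORS}, a sophisticated agent with sunk cost $K$ continues if and only if the actual expected payoff of doing so is at least $-\lambda K$. In other words, it continues when the resulting shortfall is at most $x(K)$. If it stops, its shortfall is $1$. Its shortfall therefore never exceeds $x(K)$, and so it always continues at a node of cost zero.

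Define $Y$ and $Z$ to be $0$ at $t$ and $1$ at all other sinks, and elsewhere let
\begin{align*}
Y(u)&=\min\Big\{1,\ c(u)+\sum_v p(u,v)Y(v)\Big\},\\
Z(u,K)&=\min\Big\{x(K),\ c(u)+\sum_v p(u,v)Z(v,K+c(u))\Big\}.
\end{align*}
Then $Y$ is the shortfall of the optimal agent. The function $Z$ is the least shortfall of a \emph{penalized} agent, which is unbiased but really pays $\lambda K$ for stopping at a non-sink. It takes the place of the hybrid agent of \cite{KORS}.

By backward induction, $Y\le Z\le x$. Also, the shortfall of the sophisticated agent is at most $Z$. Indeed, if continuing gives it shortfall $A$, then its shortfall is either $A\le x(K)$ or $1\le x(K)<A$, and so is at most $\min\{x(K),A\}$. With $Y_0=Y(s)$ and $Z_0=Z(s,0)\le1$, we get
\begin{equation}\label{eq:loss}
\pi_o-\pi_s\le Z_0-Y_0 .
\end{equation}

\begin{proposition}\label{prop:fan}
If $\fan(G)\ge n$ then $L(G,\lambda)\ge F_n(\lambda)$. The loss of the $n$-fan is exactly $F_n(\lambda)$. In particular, $F_n$ is nondecreasing in $n$.
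\end{proposition}

\begin{proof}
Let $r=(1+\lambda)^{1/n}$, $K_i=(r^{i-1}-1)/\lambda$ and $\beta=K_n$, so that $F_n=\lambda\beta^n$. Take a spine with exits $v_1,\dots,v_{n-1}$, in this order, and last node $v_n$. For $i<n$, give $v_i$ the cost $K_{i+1}-K_i$. From $v_i$ the agent follows the spine with probability $\beta$, and otherwise starts on a path to $t$ that avoids the spine.

All other transitions are deterministic. They follow the spine until $v_n$, and off the spine they lead to $t$ while avoiding the spine whenever this is possible. Give $v_n$ the cost $1+\lambda K_n$ if its route ends at $t$, and $\lambda K_n$ otherwise. All other costs are zero.

We have $K_{i+1}-K_i+\beta x(K_{i+1})=x(K_i)$. By backward induction, the sophisticated agent continues at every $v_i$ with shortfall exactly $x(K_i)$, and so $\pi_s=0$. An agent that stops at $v_n$ gets $\beta^{n-1}\lambda K_n=F_n$ more.

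For the upper bound, take an instance on the $n$-fan. Let $v_k$ be the first node with $Y=1$; if there is none, then $Z_0=Y_0$. Write $c_i,x_i,Y_i,Z_i$ for the values at $v_i$. Set $\alpha_k=1-1/x_k$ and $\alpha_i=\alpha_{i+1}(1-c_i/x_i)$ for $i<k$. These numbers lie in $[0,1)$, since $c_i<1$ for $i<k$.

We claim that $Z_i-Y_i\le\alpha_iZ_i$. For $i=k$ this follows from $Z_k\le x_k$. If it holds for $i+1$, then $Y_i\ge c_i+(1-\alpha_{i+1})(Z_i-c_i)$, and hence $Z_i-Y_i\le\alpha_{i+1}(Z_i-c_i)\le\alpha_iZ_i$.

Now put $r_i=x_{i+1}/x_i$ for $i<k$, $r_k=(1+\lambda)/x_k$, and $r_i=1$ for $k<i\le n$. The product of the $r_i$ is $1+\lambda$. Applying the AM--GM inequality twice,
\[
Z_0-Y_0\le\alpha_1=\frac{\lambda}{1+\lambda}\prod_{i=1}^n\frac{1+\lambda-r_i}{\lambda}
\le\frac{\lambda}{1+\lambda}\Big(\frac{1+\lambda-r}{\lambda}\Big)^n=F_n.\qedhere
\]
\end{proof}

Expanding the formula for $F_n$ gives
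\begin{equation}\label{eq:expand}
F_n=\gamma-\frac{\kappa}{n}+O(n^{-2})\quad(n\to\infty),\qquad
1-F_n\sim n\lambda^{-1+1/n}\quad(\lambda\to\infty,\ n\ge2).
\end{equation}

We next collect some tools for general graphs. The \emph{walk} is the random path $s=u_0,u_1,\dots$ of the optimal agent. It ends at $t$, or else it \emph{fails} at the first node with $Y=1$. We consider only walks of positive probability. A walk that fails at a non-sink is \emph{trapped}; such a walk is a spine.

Let $q(u)$ be the probability of failure from $u$, let $q_0=q(s)$, and let $C$ be the expected cost of the walk. Then $q\le Y$ and $Y_0=C+q_0$. Along the walk, $q$ is a martingale and $Y$ is a supermartingale.

Let $X$ be either $Y$ or $q$. A node of a trapped walk, other than the last, is an \emph{$X$-record} if $X$ is strictly larger at all later nodes. Using levels of a value function to keep paths apart is an idea from \cite{KO}.

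\begin{lemma}\label{lem:record}
If $X(u)<1$, then $X$ is nonincreasing along some path from $u$ to $t$. Hence every $X$-record of a trapped walk is an exit.
\end{lemma}

\begin{proof}
If $X(u)<1$ and $u\ne t$, the optimal agent continues at $u$, so some neighbor $v$ has $X(v)\le X(u)$. Repeat this step. A path built in this way from a record misses the later nodes of the walk because of their values, and the earlier ones by acyclicity.
\end{proof}

Condition on any prefix of the walk, and let $\sigma$ be a later move selected by a stopping time. Waiting for the first node with $X\le\theta$ and applying optional stopping gives
\begin{equation}\label{eq:leap}
\E[\,X\text{ after }\sigma;\ \sigma\text{ occurs and starts from }X\le\theta\,]\le\theta .
\end{equation}
Also, consider an event that happens at most once, on arrival at a node. The sunk cost $K$ at that point satisfies
\begin{equation}\label{eq:charge}
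\E[K;\text{ event}]=\E\sum_i c(u_i)\Pr(\text{the event happens after }u_i\mid u_0,\dots,u_i),
\end{equation}
where the sum is over the nodes at which the walk pays.

\begin{proposition}\label{prop:two}
If $\fan(G)=n\le2$, then $L(G,\lambda)=F_n(\lambda)$.
\end{proposition}

\begin{proof}
We may assume that $Y_0<1$. On a trapped walk, the next-to-last node is a $q$-record, and so is the last node with $q\le q_0$. If $n=1$, there is therefore no trapped walk, and $Z_0=Y_0$.

If $n=2$, these two nodes coincide. By \eqref{eq:leap}, after any prefix the probability of becoming trapped later is at most $q_0$. Let the penalized agent follow the walk. Then \eqref{eq:charge} gives $Z_0-Y_0\le\lambda q_0C\le\lambda Y_0^2/4$. Also $Z_0-Y_0\le1-Y_0$. The first bound increases with $Y_0$, the second decreases, and they meet at the value $F_2$.
\end{proof}

\section{Graphs with Large Fans}\label{sec:large}

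In the instance of Proposition~\ref{prop:fan}, the agent is indifferent at every $v_i$. We will see that in any instance with a large loss it must stay close to indifference. Paying moves it away from indifference, and only the risk of a branch to $t$ can bring it back. Such a branch need not give an exit, because it may run into a later part of the same walk. The main step is to show that in these instances a node nearly determines the sunk cost with which it is reached. A cheap branch then cannot meet a node that the walk reaches only after spending more.

\begin{theorem}\label{thm:large}
For every $\lambda>0$ there is a sequence $\varepsilon_n\to0$ such that every graph $G$ of fan size $n$ satisfies
\[
F_n(\lambda)\le L(G,\lambda)\le F_n(\lambda)+\frac{\varepsilon_n}{n}.
\]
\end{theorem}

The proof takes up this section. By Proposition~\ref{prop:fan} and \eqref{eq:expand}, it suffices to show that $\pi_o-\pi_s\le\gamma-(\kappa-o(1))/n$ in every instance. We may therefore assume that
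\begin{equation}\label{eq:near}
\pi_o-\pi_s\ge\gamma-\kappa/n .
\end{equation}
Fix $\eta\in(0,1)$. All asymptotic notation refers to $n\to\infty$ and depends only on $\lambda$ and $\eta$.

\subsection{A Potential Function}

We let the walk pay each cost continuously. A \emph{position} is a node $u$ together with the amount $y\in[0,c(u)]$ already paid there. A \emph{moment} is a prefix of the walk together with a position at its last node. The \emph{time} of a moment is the total amount $K$ paid so far. Each payment is followed by a move, which takes no time. During a payment we set
\[
Y=Y(u)-y,\qquad Z=\min\Big\{x(K),\ c(u)-y+\sum_vp(u,v)Z(v,K+c(u)-y)\Big\}.
\]

At the end of a payment the second term attains the minimum. Thus moves preserve the expectations of both $Y$ and $Z$. During a payment $Y$ decreases at rate $1$. So does $Z$, except in a possibly empty initial part on which $Z=x(K)$. We call the time spent in these parts \emph{capped}. There are finitely many walks, so optional stopping applies throughout.

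We use a potential function, in the manner of Burkholder \cite{Burk}. Let
\[
a(K)=\begin{cases}\gamma\,x(K)^{1/\lambda}&K\le1,\\ 1-1/x(K)&K\ge1,\end{cases}
\qquad\phi=(1-a)x .
\]
On $[0,1]$ we have $a'=a/x$, $a\le a(1)=\lambda/(1+\lambda)$ and $\phi'=\lambda-(1+\lambda)a$. Hence $\phi$ is concave, strictly increasing on $[0,1]$, and equal to $1$ from then on. Define the gap $D$, the slack $S$ and the potential $\Delta$ by
\[
D=Z-Y\ge0,\qquad S=x-Z\ge0,\qquad\Delta=aZ-D .
\]
They satisfy
\begin{equation}\label{eq:identity}
\phi(K)-Y=(1-a)S-\Delta .
\end{equation}

Moves preserve the expectations of all three. In uncapped time, $D$ is constant and $S$ grows at rate $1+\lambda$. In capped time, $S=0$ and $D$ grows at rate $1+\lambda$. The potential decreases at rate $g=a-a'Z$, and by a further $(1-a)(1+\lambda)$ in capped time. For $K\le1$ we have $g=a'S\ge0$ and $(1-a)(1+\lambda)\ge1$. For $K\ge1$ we have $g=\lambda(K-Z/x)/x\ge0$.

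At $t$ we have $\Delta=0$, and at a failure $\Delta\ge1-\phi(K)\ge0$. So $\Delta$ is a nonnegative supermartingale. If $T$ is the total cost of the walk, then
\begin{equation}\label{eq:budget}
\Delta_0\ge\E\int_0^T g\,dK+\E[\text{capped time before time }1].
\end{equation}
By \eqref{eq:loss},
\begin{equation}\label{eq:deficit}
\pi_o-\pi_s\le D_0=\gamma Z_0-\Delta_0\le\gamma-\Delta_0 .
\end{equation}
Thus \eqref{eq:near} gives $\Delta_0=O(1/n)$ and $D_0\ge\gamma-o(1)$. Our goal is to prove that $\Delta_0\ge(\kappa-o(1))/n$.

\subsection{Recovering the Time from the Position}

For a walk started at position $z$, let $T_z$ be its total cost, and let $Y_y$ be the value of $Y$ once it has paid $y$. For every $K\ge0$ define
\[
\Psi_\pm(z,K)=\E\int_0^{T_z}\big(\phi(K+y)-Y_y\big)_\pm\,dy,\qquad\Psi=\Psi_+-\Psi_- ,
\]
where the subscripts denote positive and negative parts. Evaluated at the current position and time, $\Psi_+$ and $\Psi_-$ are nonnegative supermartingales. So is $\Phi=\Delta+\Psi_++\Psi_-$.

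We claim that $\Phi_0=O(1/n)$. For $K\le1$, \eqref{eq:identity} gives $|\phi-Y|\le O(g)+\Delta$, and the expected integral of $\Delta$ over these times is at most $\Delta_0$. For $K\ge1$, the inequality $\Delta\ge0$ says that $Z/x\le Y$. Hence $g\ge\lambda(K-Y)/x\ge\frac{\lambda}{1+\lambda}(1-Y)$, so $|\phi-Y|=O(g)$. The claim follows from \eqref{eq:budget}.

We use the parameters
\[
\Lambda=\ln n,\quad \zeta=\frac1{\Lambda^3n},\quad\mu=\frac1{\Lambda n},\quad w=\frac{\Lambda}{n},\quad M=\frac{\Lambda^2}{n},\quad W=\frac{\Lambda^4}{n},\quad H=n^{-1/4}.
\]

\begin{lemma}\label{lem:clock}
Suppose that a walk is at position $z$ at a time $K\le1-\eta$, with $Y>1/\Lambda$ and $\Delta\le M$. Then for every $K'\in[0,1-\eta]$,
\[
|K-K'|\le O(\Lambda)\,|\Psi(z,K)-\Psi(z,K')| .
\]
\end{lemma}

\begin{proof}
Let $h=\eta/2$ and $A=\E\min\{T_z,h\}$. Since $\phi$ is concave and nondecreasing, the derivative of $\Psi(z,\cdot)$ on $[0,1-\eta]$ is at least $\phi'(1-h)A$. Continue the given walk until it ends or has paid $h$ more. Since $Y+K$ is a martingale,
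\[
Y\le A+\Pr(T_z\ge h)+\Pr(\text{failure and }T_z<h)\le A+\frac Ah+\frac{\Delta}{1-\phi(1-h)} .
\]
Hence $A=\Omega(1/\Lambda)$.
\end{proof}

We also need to know that $\Psi$ rarely moves. Let $X$ be a nonnegative supermartingale, let $B>0$, and let $\tau_1\le\tau_2\le\cdots$ be stopping times. Then
\begin{equation}\label{eq:osc}
\E\sum_i\big(\min\{X_{\tau_{i+1}},B\}-\min\{X_{\tau_i},B\}\big)^2\le B^2 .
\end{equation}
Indeed, $U_i=B-\min\{X_{\tau_i},B\}$ is a submartingale with values in $[0,B]$. So $\E(U_{i+1}-U_i)^2\le\E U_{i+1}^2-\E U_i^2$, and the sum telescopes.

\subsection{Blocks and Exits}

Call a moment \emph{low} if $Y\le1/\Lambda$, and \emph{irregular} if $\Phi\ge M$. Let $\tau$ be the first moment that is low, is irregular, or has time $1-\eta$. For large $n$ it exists, because reaching $t$ is low and failing before time $1-\eta$ is irregular. The walk is \emph{complete} if $\tau$ is neither low nor irregular. The nodes of a complete walk up to $\tau$ form a spine on which $Y>1/\Lambda$.

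By optional stopping, $\tau$ is irregular with probability $O(\Lambda^{-2})$. Before time $1$, the inequality $\Delta\ge0$ implies $D\le\lambda Y$. Since $D$ is a submartingale, it follows that
\begin{equation}\label{eq:complete}
\E[D_\tau;\text{ complete}]\ge\gamma-o(1).
\end{equation}

We cut the walk up to $\tau$ into blocks. The first block starts at the initial moment. Suppose that block $j$ starts at a moment $\sigma_j$ before $\tau$, with time $k_j$.
\begin{itemize}
\item A later moment is an \emph{alarm} for this block if it is irregular, or if both $|\Psi-\Psi_{\sigma_j}|\ge\zeta$ and $|Y-Y_{\sigma_j}|\le H$. An alarm that is not irregular is \emph{local}.
\item An \emph{escape} is a possible continuation of the walk from $\sigma_j$ to its first low moment, with no alarm strictly before that moment.
\item Let $f_j$ be the smallest of $w$, $1-\eta-k_j$, and the costs of all escapes. This number is determined at $\sigma_j$.
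\item The block ends at $\sigma_{j+1}$, the earlier of $\tau$ and the first moment with time $k_j+f_j+\mu$.
\end{itemize}
Put $Q=\sum_j(f_j/x(k_j))^2$. The next lemma shows that long blocks use up potential. The one after it shows that short blocks produce exits.

\begin{lemma}\label{lem:cost}
$\Delta_0\ge(1-o(1))\,\frac{1+\lambda}{2}\,\E[D_\tau Q]-o(1/n)$.
\end{lemma}

\begin{proof}
Condition on the walk up to $\sigma_j$, and write $\E_j$ and $\Pr_j$ accordingly. Fix $0<y<f_j$. Let $\rho$ be the earlier of the first alarm and the first moment with time $k_j+y$. No moment from $\sigma_j$ to $\rho$ is low, since it would give an escape of cost less than $f_j$. So $\rho$ exists and lies in block $j$. If $\Gamma_j$ is the capped time in this block, then
\[
\E_jS_\rho\ge S_{\sigma_j}+(1+\lambda)\big(y-w\Pr\nolimits_j(\rho\text{ is an alarm})-\E_j\Gamma_j\big).
\]
At a local alarm, \eqref{eq:identity} gives $S_\rho\le S_{\sigma_j}+O(H)$. At an irregular moment, $S_\rho\le1+\lambda$. Therefore
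\[
\E_j[S_\rho;\ \rho\text{ is not an alarm}]\ge(1+\lambda)y-O(e_j),
\]
where
\[
e_j=\Pr\nolimits_j(\sigma_{j+1}\text{ is irregular})+H\Pr\nolimits_j(\text{block }j\text{ has a local alarm})+\E_j\Gamma_j .
\]

At a local alarm, one of $\Psi_\pm$ has changed by at least $\zeta/2$ since $\sigma_j$, and both are below $M$ at both moments. By \eqref{eq:osc}, the expected number of blocks with a local alarm is $O(M^2/\zeta^2)=O(\Lambda^{10})$. Hence
\[
\E\sum_je_j=O(\Lambda^{-2}+H\Lambda^{10}+1/n)=O(\Lambda^{-2}).
\]

Now multiply by $a'(k_j+y)=(1+o(1))a'(k_j)$, integrate over $y$, and sum over the blocks. The total error is $O(w\Lambda^{-2})=o(1/n)$, so \eqref{eq:budget} gives
\[
\Delta_0\ge(1-o(1))\,\frac{1+\lambda}{2}\,\E\sum_ja'(k_j)f_j^2-o(1/n).
\]
Since $D\le aZ\le ax$, we have $a'(k_j)\ge D_{\sigma_j}/x(k_j)^2$.

It remains to replace $D_{\sigma_j}$ by $D_\tau$. If $\Gamma=\sum_j\Gamma_j$, then $\E_jD_\tau\le D_{\sigma_j}+(1+\lambda)\E_j\Gamma$. Since $Q\le w\sum_jf_j\le w$, the replacement costs $O(\E[Q\Gamma])=O(w/n)$.
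\end{proof}

\begin{lemma}\label{lem:count}
Let $I=\int_0^{1-\eta}dK/x(K)$. Outside an event of probability $o(1)$, every complete walk has $Q\ge(I^2-o(1))/n$.
\end{lemma}

\begin{proof}
Cut the walk before $\tau$ into \emph{epochs}. A new epoch begins as soon as $Y$ has changed by at least $H/2$, or $\Psi$ by at least $\zeta/2$, since the current one began. By \eqref{eq:osc}, the expected number of epochs is $O(H^{-2}+\Lambda^{10})=O(\sqrt n)$. It therefore suffices to consider a complete walk with at most $n^{2/3}$ epochs.

Call block $j$ \emph{calm} if $k_j+W<1-\eta$ and no epoch begins at a time in $[k_j,k_j+W]$. The other blocks have total length $O(n^{2/3}W)=o(1)$.

We claim that if block $j$ is calm and $f_j<w$, then the spine has an exit which the walk leaves at a time in $[k_j,k_{j+1})$. In such a block there is an escape of cost $f_j$. By Lemma~\ref{lem:record} it extends to $t$ through nodes with $Y\le1/\Lambda$, and these nodes are off the spine. Let $v$ be the last node of the escape that is on the spine. Then some path from $v$ to $t$ meets the spine only in $v$.

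Let $z$ be the last position of our walk at $v$, up to $\tau$, and let $K\ge k_j$ be its time there. This position is not low, and $Y$ decreases during a payment. So the escape passes through $z$ strictly before it ends. It does so with no alarm, at a time $K'\le k_j+f_j$.

We apply Lemma~\ref{lem:clock} twice. Neither visit to $z$ is irregular, so $|\Psi(z,K)|$ and $|\Psi(z,K')|$ are below $M$. Hence $|K-K'|=O(\Lambda M)$, and so $K<k_j+W$. Since the block is calm, our walk is at $z$ in the same epoch as $\sigma_j$. This gives
\[
|Y(z)-Y_{\sigma_j}|<H,\qquad|\Psi(z,K)-\Psi_{\sigma_j}|<\zeta .
\]
The first inequality also holds for the escape, because $Y$ depends only on the position. As the escape has no alarm at $z$, we get $|\Psi(z,K')-\Psi_{\sigma_j}|<\zeta$. The second application of the lemma gives $|K-K'|=O(\Lambda\zeta)<\mu$.

Thus $K<k_{j+1}<1-\eta$. In particular, $v$ is not the last node of the spine, and the walk leaves it at time $K$. This proves the claim.

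Different blocks give different exits, so at most $n-1$ calm blocks have $f_j<w$. At most $1/w=o(n)$ have $f_j=w$. There are therefore at most $(1+o(1))n$ calm blocks. Each has length $f_j+\mu$, and $n\mu=o(1)$. Hence the sum of $f_j/x(k_j)$ over the calm blocks is at least $I-o(1)$. The Cauchy--Schwarz inequality completes the proof.
\end{proof}

Since $D_\tau\le\lambda$, Lemmas~\ref{lem:cost} and~\ref{lem:count} together with \eqref{eq:complete} give
\[
\Delta_0\ge\frac{(1+\lambda)\gamma I^2-o(1)}{2n}.
\]
As $\eta\to0$, the integral $I$ tends to $\ln(1+\lambda)/\lambda$, and so $(1+\lambda)\gamma I^2/2$ tends to $\kappa$. By \eqref{eq:deficit}, this proves Theorem~\ref{thm:large}.\qed

\section{Strongly Biased Agents}\label{sec:strong}

On every graph of fan size at least $2$, the loss tends to the whole reward as $\lambda$ grows. We now show that the fan size determines the rate, including its constant. With few exits, the probability of failure must rise from a tiny value to $1$ in a few large leaps. Such leaps are rare, so the penalized agent can afford to quit at one of them.

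\begin{theorem}\label{thm:strong}
Fix $n\ge2$. As $\lambda\to\infty$, uniformly over all graphs $G$ of fan size $n$,
\[
1-L(G,\lambda)=(1+o(1))\,n\,\lambda^{-1+1/n}.
\]
\end{theorem}

\begin{proof}
One inequality follows from Proposition~\ref{prop:fan} and \eqref{eq:expand}. For the other, take an instance with $\pi_o-\pi_s\ge F_n$. By \eqref{eq:loss}, it has $Z_0=1-o(1)$, $Y_0=o(1)$ and $q_0>0$. Put
\[
m=n-1,\qquad\omega=Y_0^{-1/m},\qquad\delta=\frac1{10m},\qquad b=\frac{q_0^{1/m}}{m}\le\frac1\omega .
\]
We will prove, with implied constants depending only on $n$, that
\begin{equation}\label{eq:strong}
Z_0\le O(1/\omega)+\lambda\big(bC+O(Y_0\,\omega^{-1-\delta})\big).
\end{equation}
This is enough. By AM--GM we have $bC\le(Y_0/n)^{n/m}$. Also $Y_0/\omega=Y_0^{n/m}$ and $\omega\to\infty$. So \eqref{eq:strong} gives $\lambda(Y_0/n)^{n/m}\ge1-o(1)$. Hence
\[
1-(\pi_o-\pi_s)\ge Y_0\ge(1-o(1))\,n\lambda^{-m/n}.
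\]

The \emph{level} of a number $v\ge0$ is $\log_\omega(v/Y_0)$. Both $Y$ and $q$ start at level at most $0$, and they are at level $m$ exactly at failures. Let $X$ be $Y$ or $q$. A move is an \emph{$X$-leap} over $[l,l']$ if it takes $X$ from level at most $l$ to level at least $l'$. By \eqref{eq:leap}, after any prefix the probability of a later such leap is at most $\omega^{l-l'}$. A \emph{long leap} is a $Y$-leap or a $q$-leap over one of the $O(1)$ intervals $[i\delta,(i+1)\delta+1]\subseteq[0,m]$ with $i$ an integer.

\begin{lemma}\label{lem:levels}
A trapped walk with no long leap has exactly $m$ exits $v_1,\dots,v_m$. They are both its $Y$-records and its $q$-records. The level of $Y$ is below $j-\frac45$ at $v_j$, and above $j-\frac15$ at all later nodes.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:record} there are at most $m$ records of $X$. Their levels increase, and the first is at most $0$. So the positive record levels cut $[0,m]$ into at most $m$ pieces. Each piece is leapt over by the move out of a record. A piece of length at least $1+2\delta$ would give a long leap, so all pieces are shorter.

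Since $2m\delta=\frac15$, there are exactly $m$ pieces, and the $j$th cut point is at distance less than $\frac15$ from $j$. Thus $X$ has $m$ records, which must be all the exits. This holds for both $X=Y$ and $X=q$.
\end{proof}

For $j<m$, let $\sigma_j$ be the first $Y$-leap over $[j-\frac45,j-\frac15]$. Let $\sigma_m$ be the move into a failure node. Some of these moves may not occur. Let $\theta_j$ be the value of $q$ after $\sigma_j$, and let $\theta_0=q_0$.

Call $\sigma_j$ \emph{valid} if it comes strictly after valid moves $\sigma_1,\dots,\sigma_{j-1}$ and starts from a node with $0<q\le\theta_{j-1}$. Give a valid move the weight $\alpha_j=b\,\theta_j/\theta_{j-1}$, and set $\alpha_j=0$ otherwise.

The penalized agent draws $U$ uniformly from $(0,1)$ and follows the walk. It quits as soon as one of the following happens:
\begin{enumerate}
\item[(i)] there is a long leap;
\item[(ii)] the total weight of the valid moves reaches $U$;
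\item[(iii)] the walk is trapped, and neither (i) nor (ii) has happened.
\end{enumerate}
Its payments are at most those of the walk, so
\[
Z_0\le Y_0+\Pr(\text{quit})+\lambda\,\E[K;\text{ quit}].
\]
We bound the three cases using \eqref{eq:charge}.

\emph{Case (i).} After any prefix, this happens later with probability $O(\omega^{-1-\delta})$. It contributes $O(C\omega^{-1-\delta})$ to $\E[K;\text{ quit}]$.

\emph{Case (ii).} Given the walk, the agent quits in this way at $\sigma_j$ with probability at most $\alpha_j$. Take a prefix that contains exactly $j-1$ valid moves. By \eqref{eq:leap}, the conditional expectation of $\alpha_j$ is at most $b$. A later weight is nonzero only if $\sigma_j$ occurs after the prefix, which for $j<m$ has probability at most $\omega^{-3/5}$. Applying \eqref{eq:leap} again, each later weight has conditional expectation at most $b\,\omega^{-3/5}$. So this case has probability at most $b(1+m\omega^{-3/5})$, and contributes at most $bC(1+m\omega^{-3/5})$.

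\emph{Case (iii).} Say that the walk \emph{relapses} when, for some $j<m$, it reaches a node after $\sigma_j$ at which $Y$ has level at most $j-\frac45$. Consider a trapped walk with no long leap and no relapse. By Lemma~\ref{lem:levels}, each $\sigma_j$ is the move out of $v_j$. The $v_j$ are the consecutive $q$-records, so $q(v_j)\le\theta_{j-1}$ and all $m$ moves are valid. As $\theta_m=1$, AM--GM gives $\sum_j\alpha_j\ge mb\,q_0^{-1/m}=1$. Hence (iii) requires a relapse.

From a relapse node the walk fails with probability at most $Y\le\omega^{-9/5}$. So (iii) has probability at most $\omega^{-9/5}$, and the costs paid before the first relapse contribute at most $C\omega^{-9/5}$.

The move $\sigma_j$ occurs with probability at most $\omega^{-(j-1/5)}$. The expected cost paid from a node on is at most its value of $Y$. So the expected cost paid from the first relapse on is at most
\[
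\sum_{j<m}\omega^{-(j-1/5)}\cdot Y_0\,\omega^{j-4/5}\le mY_0\,\omega^{-3/5}.
\]
In case (iii) the last move is a $Y$-leap over $[m-\frac45,m]$, which has probability at most $\omega^{-4/5}$ after any prefix. These costs therefore contribute $O(Y_0\,\omega^{-7/5})$.

Adding the three cases gives \eqref{eq:strong}.
\end{proof}

\section{Graphs That Are Worse than Their Largest Fan}\label{sec:counter}

We now show that Theorem~\ref{thm:large} cannot be turned into an exact formula. We replace the end of a long fan by gadgets in which branches merge. Each gadget has two exits, but is slightly more harmful than two steps of a fan.

\begin{theorem}\label{thm:counter}
For every $\lambda>0$ and every integer $d\ge0$ there is a graph $G$, in which every node can reach $t$, such that $L(G,\lambda)>F_{\fan(G)+d}(\lambda)$.
\end{theorem}

\begin{proof}
Choose $m$ so large that $k=2m+2+d$ satisfies $\frac{713}{720}k<2m$. Take the instance of Proposition~\ref{prop:fan} on the $N$-fan, with its parameters $r$ and $\beta$, and let $N\to\infty$. Implied constants depend on $\lambda$, $m$ and $k$.

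Write $1-h$ for the sunk cost at $v_{N-k+1}$, and let $x^*=x(1-h)$. Then $h\to0$. With $\nu=\lambda/(1+\lambda)$ we have $r^{-k}=1-\nu h$ and $r^{-1}=1-\nu(1-\beta)$. Hence $1-\beta\sim h/k$ and
\begin{equation}\label{eq:beta}
\beta^k=1-h+\frac{h^2}{1+\lambda}\Big(\frac12-\frac1{2k}\Big)+O(h^3).
\end{equation}
We keep $v_1,\dots,v_{N-k}$. We replace the other $k$ nodes by a chain of $m$ gadgets ending in a node $z$, followed by a tail.

\emph{The gadgets.} Let $\varepsilon=h/(2m)$. The gadgets are indexed, in order, by $b=2m-2,2m-4,\dots,0$. Each has nodes $u_1,\dots,u_5$, where $u_5$ is the node $u_1$ of the next gadget, or $z$ for the last one. The table gives the transitions and the resulting probability $\ell(u)$ of reaching $t$ from $u$ without visiting $z$.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|l}
\text{node}&\ell/\varepsilon&\text{transitions}\\\hline
u_1&b+2&\text{to $u_3$ with probability $\frac19$, otherwise to $u_2$}\\
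u_2&b+1&\text{to $u_3$ with probability $\frac1{10}$, otherwise to $u_5$}\\
u_3&b+10&\text{to $u_4$ with probability $\frac{1-\ell(u_3)}{1-\ell(u_4)}$, otherwise to $t$}\\
u_4&b+\frac34&\text{to $u_5$ with probability $\frac{1-\ell(u_4)}{1-\ell(u_5)}$, otherwise to $t$}\\
u_5&b&
\end{array}
\]

Let $C(u)$ be the expected cost from $u$ until $z$ or $t$ is reached. Set $c(u_3)=0$, and choose the other costs so that $C(u)=(1-h)\ell(u)$ at $u_1$, $u_2$ and $u_4$. Then $C(u_3)\le(1-h)\ell(u_3)$ as well.

Up to $O(h^2)$, the costs of $u_1,u_2,u_4$ are $\frac{37}{36}\varepsilon$, $\frac{37}{40}\varepsilon$, $\frac34\varepsilon$. Up to $O(h)$, a path from the start of the chain visits them with probabilities $1$, $\frac89$, $\frac15$. Let $J$ be the expected sum of $c(u)\ell(u)$ along this path. Up to $O(h^3)$, gadget $b$ contributes
\[
\varepsilon^2\Big(\tfrac{37}{36}(b+2)+\tfrac{37}{45}(b+1)+\tfrac3{20}\big(b+\tfrac34\big)\Big)=\varepsilon^2\Big(2b+3-\tfrac7{720}\Big).
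\]
Summing over $b$ gives
\begin{equation}\label{eq:J}
J=h^2\Big(\frac12+\frac{713}{720}\cdot\frac1{4m}\Big)+O(h^3).
\end{equation}

\emph{The tail.} Let $A_1<\dots<A_l$ be the possible sunk costs on arrival at $z$. They are all $1+O(h)$. We arrange that the sophisticated agent continues at $z$ with shortfall exactly $x(A_j)$, for every $j$.

The tail is a chain of triangles. It has the edge $z\to y_2$ and, for $2\le i\le l$, the edges $y_i\to y_{i+1}$ and $y_i\to z_i\to y_{i+1}$, where $y_{l+1}=t$. The nodes $y_i$ have cost zero. By continuity we can choose $c_0=c(z)>0$ so that
\[
c_0+\sum_{i=2}^l\rho_i=x(A_1),\qquad\text{where }\rho_i=\frac{A_i-A_{i-1}}{A_i+c_0}.
\]
Here $\sum_i\rho_i=O(h)$. Choose the transitions so that, with probability $\rho_i$, the node $z_i$ is the first of $z_2,\dots,z_l$ to be visited. Choose the costs $c(z_i)$ in reverse order, so that going from $z_i$ to $t$ has expected cost $x(A_i+c_0)$.

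Then $c(z_i)\ge1-O(h)>A_l-A_1$. So an agent that has paid at some $z_i$ has sunk cost at least $A_l+c_0$, and it never stops afterwards. An agent that arrived at $z$ with sunk cost $A_j$ therefore continues at its first $z_i$ if and only if $i\le j$. Its shortfall for continuing at $z$ is
\[
c_0+\sum_{i=2}^l\rho_i+\lambda\sum_{i=2}^j\rho_i(A_i+c_0)=x(A_j),
\]
as required.

\emph{The payoffs.} At a node $u$ of the chain the sunk cost is some $K\ge1-h$, so $x(K)\ge(1+\lambda)(1-h)$. If the agent continues at all later nodes of the chain, its shortfall for continuing at $u$ is at most
\[
(1+\lambda)C(u)+(1-\ell(u))\,x(K)\le x(K).
\]
By backward induction it continues throughout the chain.

Let $Z^*$ be its shortfall at the start of the chain, and let $D^*$ be the expected gain, seen from there, of stopping at $z$ instead. The chain has expected cost $(1-h)h$ and leads to $z$ with probability $1-h$. By the argument for \eqref{eq:charge},
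\begin{align*}
D^*&=\lambda\big((1-h)^2+(1-h)h-J\big)=\lambda(1-h-J),\\
Z^*&=(1-h)h+(1-h)+D^*=x^*-h^2-\lambda J .
\end{align*}

Let $v_{N-k}$ lead to the chain with probability $\beta x^*/Z^*$, and to $t$ otherwise. This number is below $1$ for large $N$, because $1-\beta\sim h/k$ and $Z^*=x^*-O(h^2)$. The sophisticated agent's shortfalls at $v_1,\dots,v_{N-k}$ are the same as in the fan, so $\pi_s=0$. An agent that stops only at $z$ shows that
\[
\pi_o\ge\beta^{N-k}\,\frac{x^*D^*}{Z^*}=\lambda\beta^{N-k}\Big(1-h+\frac{h^2-J}{1+\lambda}+O(h^3)\Big).
\]
By \eqref{eq:beta}, \eqref{eq:J} and the choice of $m$, the expression in parentheses exceeds $\beta^k$ for large $N$. So $L(G,\lambda)>\lambda\beta^N=F_N$.

\emph{The fan size.} A spine that crosses a gadget has at most two exits among $u_1,\dots,u_4$. If it avoids $u_3$, it uses only $u_1$ and $u_2$. If it contains $u_3$, then $u_1$ and $u_2$ are not exits, since every path from them to $t$ meets $u_3$ or $u_5$. A spine that ends inside a gadget has at most three exits there, and does not enter the tail. In the tail, the only possible exit is $y_i$, for a spine ending at $z_i$.

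A spine therefore has at most $N-k+2m+1$ exits, which gives $\fan(G)\le N-d$. Since $F_n$ is nondecreasing, the theorem follows.
\end{proof}

\section{Conclusion and Further Directions}

The largest fan in a graph determines the worst-case loss of a sophisticated agent up to lower-order terms, both when the fan is large and when the bias is strong. It does not determine the loss exactly, because branches that merge can add to the loss without adding exits.

Two quantitative questions remain. The worst graph of fan size $n$ behaves like a fan of size $n+d_n$, where $d_n$ is $o(n)$ but unbounded; we have not determined its order. Also, each of our two asymptotic estimates keeps one of $n$ and $\lambda$ fixed. We do not know whether there is an absolute constant $c$ such that $L(G,\lambda)\le F_{c\cdot\fan(G)}(\lambda)$ for all $G$ and $\lambda$.

\end{document}
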